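\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{\sc\Large A Closed Formula for One-Loop Graviton Amplitudes\\ with One Negative Helicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a closed formula for the one-loop amplitude $M(-,+,\dots,+)$ of Einstein
gravity with any number of legs. It is obtained from an explicit expression for the
scalar propagator on a nonlinear superposition of self-dual plane waves. As a
consequence we establish, at all multiplicities, the decay under complex shifts
that is assumed in the known recursive construction of these amplitudes.
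\end{abstract}

\section*{Introduction}
Amplitudes in which all particles, or all but one, have the same helicity vanish at
tree level for generic momenta. At one loop they are finite, and they are the
simplest loop amplitudes of nonsupersymmetric theories. For gluons both series have
long been known in closed form, see \cite{mah,bdk} and references therein. For
gravitons a formula for the all-plus series was proposed in \cite{bdpr}.

The single-minus graviton series has proved harder. The four-point amplitude was found
in \cite{bds,dn}. On-shell recursion \cite{bcfw} meets double poles, and the simple
poles beneath them are not determined by factorization, cf.\ \cite{bmst}. Dunbar,
Ettle and Perkins \cite{dep} computed these poles separately and obtained the five-
and six-point amplitudes.

The closest earlier work is that of Alston, Dunbar and Perkins \cite{adp}, who
extended this method to a recursion in the number of legs. Its inhomogeneous term is
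extracted from an approximate off-shell continuation of the Kawai--Lewellen--Tye
relations. The recursion also assumes that the shifted amplitude vanishes at infinity.
Quadratic decay was observed at low multiplicity, and the output was tested for
symmetry and collinear limits with up to eight legs.

Below we evaluate the Feynman diagrams for any number of legs. The result,
Proposition~\ref{main}, is a nonrecursive formula that is manifestly symmetric in
the positive-helicity legs. It implies the quadratic decay just mentioned, see
Proposition~\ref{cor}. We take from the literature the standard reduction of the
graviton loop to a scalar loop and the gauge invariance of the amplitude. Nothing is
assumed about rationality, factorization or asymptotics.

The positive-helicity legs generate a solution of the second heavenly equation, and
the main step is to find the scalar propagator on this background. It turns out to be
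the reciprocal of a quadratic form, obtained from the metric by replacing certain
derivatives with divided differences. Explicit propagators are classical for
Yang--Mills and gravitational instantons \cite{bccl,page,at}, and a scalar current
with two off-shell legs was used at low multiplicity in \cite{bdpr}. We have not found
the present expression, or the resulting one-loop currents, in the literature.

Section~\ref{pr} fixes the notation and writes the amplitude as a sum of Feynman
integrals. The propagator is found in Section~\ref{pro} and the amplitude in
Section~\ref{am}. Section~\ref{ex} compares the result with known cases, and
Section~\ref{co} contains some remarks.

\section{Preliminaries}\label{pr}
For $p,q\in\mathbb{C}^2$ put $p\cdot q=p_1q_1+p_2q_2$, $Jp=(-p_2,p_1)$ and
$[pq]=q\cdot Jp=p_1q_2-p_2q_1$. Points of complexified space-time are written as
$x=(u,w)\in\mathbb{C}^2\times\mathbb{C}^2$ and momenta as $k=(a,b)$, with
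$kx=a\cdot u+b\cdot w$ and $k^2=[ab]$. The flat wave operator
$\Box=[\p_u\p_w]$ satisfies $\Box e^{kx}=k^2e^{kx}$.

The legs of positive helicity are labeled by $N=\{1,\dots,n\}$, $n\geq3$, and the
leg of negative helicity by $0$. By a Lorentz transformation and a rescaling of
spinors we can arrange that $\lambda_i=(1,z_i)$ and $\lambda_0=(0,1)$, so that
\[
k_i=(a_i,z_ia_i),\quad i\in N,\qquad k_0=(0,b_0).
\]
We write $[ij]=[a_ia_j]$, $\la ij\ra=z_j-z_i$, $s_{ij}=(k_i+k_j)^2$, and
$\varphi_{ij}=[ij]/\la ij\ra$, $\varphi_{ii}=0$. For $S\subset N$ let
$a_S=\sum_{i\in S}a_i$, $k_S=\sum_{i\in S}k_i$ and $P_S=k_0+k_S$. Momentum
conservation $P_N=0$ implies $a_N=0$. It is imposed only when we speak of the amplitude.

\subsection*{The background}
For a function $f$ put $V_f=f_{22}\p_1^2-2f_{12}\p_1\p_2+f_{11}\p_2^2$, where all
derivatives are taken with respect to $u_1,u_2$. In particular,
$V_{e^{kx}}=e^{kx}[a\,\p_u]^2$. The metric
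\[
g=4\Big(du_1dw_2-du_2dw_1+\sum_{A,B=1}^2(\p_A\p_B\Theta)\,dw_Adw_B\Big)
\]
has constant determinant and the wave operator $L=\Box-V_\Theta$. Its Ricci tensor is a
constant multiple of $\sum(\p_A\p_BH)\,dw_Adw_B$, where
\[
H=\Box\Theta-\det(\p_A\p_B\Theta),
\]
see \cite{pl,dun}. The equation $H=0$ is the second heavenly equation, and $L$ is
also the linearization of $H$.

Let $\ve_i$, $i\in N$, be commuting parameters with $\ve_i^2=0$, and
$\ve_S=\prod_{i\in S}\ve_i$. The solution of $H=0$ generated by the waves
$\ve_ie^{k_ix}$ is
\begin{equation}\label{theta}
\Theta=\sum_{S\neq\emptyset}\ve_S\Theta_Se^{k_Sx},\qquad
\Theta_S=\sum_{\tau\in\mathcal{T}(S)}\varphi_\tau,
\end{equation}
where $\mathcal{T}(S)$ is the set of trees with vertex set $S$ and $\varphi_\tau$
is the product of $\varphi_{ij}$ over the edges of $\tau$; see
\cite[Theorem 2.1]{mil} and also \cite{rs,bdpr,kr}.

Denote by $e_i$ the part of the sum (\ref{theta}) with $S\ni i$, so that
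$\p_u\Theta=\sum_ia_ie_i$. Removing the vertex $i$ from a tree gives
\begin{equation}\label{te}
e_i=\ve_i\exp t_i,\qquad t_i=k_ix+\sum_j\varphi_{ij}e_j .
\end{equation}

Given one more null momentum $k_*=(a_*,z_*a_*)$, write $\Theta_B(k_*)$ for the tree
sum on $B\cup\{*\}$, with $\Theta_\emptyset(k_*)=1$. The part of $\Theta$ linear in
the extra wave is annihilated by $L$, whence
\begin{equation}\label{lin}
(k_*+k_B)^2\,\Theta_B(k_*)=\sum_{R\subsetneq B}\Theta_{B\setminus R}\,
[a_{B\setminus R},a_*+a_R]^2\,\Theta_R(k_*).
\end{equation}

The leg $0$, with a reference spinor $\eta$, is introduced by adding to $\Theta$
the infinitesimal perturbation
\[
\Psi=\Psi_\emptyset+\sum_{S\neq\emptyset}\ve_S\psi_Se^{P_Sx},\qquad
\Psi_\emptyset=\frac{(\eta\cdot u)^2}{2[\eta b_0]^2}\,e^{k_0x}.
\]
Indeed, $\Psi_\emptyset$ changes the metric by the plane wave
$4(\eta\cdot dw)^2e^{k_0x}/[\eta b_0]^2$ of negative helicity. The function
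$\Box\Psi_\emptyset$ is linear in $u$, so the linearized Einstein equations hold if
$L\Psi=\Box\Psi_\emptyset$, that is, if
\begin{equation}\label{psi}
P_S^2\psi_S=\rho_S+\sum_{\emptyset\neq R\subsetneq S}\Theta_{S\setminus R}\,
[a_Ra_S]^2\,\psi_R,\qquad \rho_S=\Theta_S\frac{[\eta a_S]^2}{[\eta b_0]^2}.
\end{equation}

\subsection*{The Feynman integrals}
By the supersymmetry Ward identities, for our helicities the graviton loop equals the
loop of one minimally coupled massless complex scalar \cite{gz,bdpr}. The amplitude is
therefore the multilinear part of $-\mathrm{Tr}\log(-L)$ on the perturbed metric.
Varying along $\Psi$ gives $-V_\Psi G$ at coincident points, where
$G=\int_0^\infty\cK\,dT$ and $\cK=\sum_S\ve_S\cK_S$ is $(4\pi)^2$ times the kernel of
$e^{TL}$. We now write this out.

Let $x-x'=v=(p,q)$, so that $\cK_\emptyset=T^{-2}e^{-[pq]/T}$. For an ordered
partition $\pi=(S_1,\dots,S_m)$ of $S$ into nonempty blocks put
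\[
\Theta_\pi=\prod_r\Theta_{S_r},\qquad k^r=k_{S_r},\qquad a^r=a_{S_r},\qquad
A^r=a^1+\dots+a^r,\qquad A^0=0 .
\]
Let $0=\theta_0<\theta_1<\dots<\theta_m<\theta_{m+1}=1$, $y_r=\theta_{r+1}-\theta_r$, and
\begin{gather*}
\ell=\sum_{r=1}^m\theta_rk^r,\qquad \nu_r=\sum_{j=0}^my_j[a^r,A^r-A^j],\\
F=-\sum_{0\leq r<r'\leq m}y_ry_{r'}(k^{r+1}+\dots+k^{r'})^2 .
\end{gather*}
The Duhamel series for $e^{TL}$ consists of the products
$e^{Ty_m\Box}V_\Theta\cdots V_\Theta e^{Ty_0\Box}$. Complete the square in the
momentum integral for such a product. The shifted momentum enters the vertices only
as $\p_p$ acting on $e^{-[pq]/T}$, which is multiplication by $Jq/T$. Hence
\begin{equation}\label{heat}
\cK_S=e^{k_Sx'}\sum_\pi(-1)^m\Theta_\pi T^{m-2}\int\prod_{r=1}^m
\Big(\nu_r+\frac{a^r\cdot q}{T}\Big)^2e^{\ell v-[pq]/T-TF}\,d^m\theta .
\end{equation}
The kernel $\cK$ satisfies $\p_T\cK=L\cK$. Reversing the order of the blocks shows
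that it is symmetric in $x$ and $x'$.

In dimensional regularization one puts $q=0$ in (\ref{heat}) before integrating over $T$.
The terms with $m=1$ then vanish, because $\nu_1=0$ for them. The other terms converge in
four dimensions, by Lemma~\ref{est} below, and add up to $e^{k_Sx'}W_S(p)$, where
\begin{equation}\label{W}
W_S(p)=\sum_{\pi:\,m\geq2}(-1)^m(m-2)!\,\Theta_\pi\int
\frac{\nu_1^2\cdots\nu_m^2}{F^{m-1}}\,e^{\sum_r\theta_ra^r\cdot p}\,d^m\theta .
\end{equation}
We call $\cJ_S(\eta)=-[\eta\,\p_p]^2W_S|_{p=0}$ the {\em one-loop current}. It is
the sum of the loops that carry trees with the legs from $S$ and one more vertex, which is
off shell.

As in the gluon case \cite{mah}, the currents are computed with this vertex off shell
and then continued analytically to the required momenta. We compute them in the region
\begin{equation}\label{reg}
a_j=\mathrm{i}\,\omega_j(1,\bar z_j),\qquad\omega_j>0,\qquad z_j\ \mbox{distinct},
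\end{equation}
which is a uniqueness set for analytic functions of $a_j,z_j$. In this region the $k_j$ are
pairwise nonproportional future-directed null vectors in a real subspace of signature
$(-,+,+,+)$. Thus $s_{ij}<0$ and $F\geq0$.

Tadpoles and bubbles on external legs are omitted, as usual. Up to a sign convention for
the polarizations, the amplitude equals $\mathrm{i}(4\pi)^{-2}(\varkappa/2)^{n+1}\cM$,
where $\varkappa$ is the gravitational coupling and
\begin{equation}\label{def}
\cM=\frac{\cJ_N(\eta)}{[\eta b_0]^2}+
\sum_{C\subsetneq N,\ |C|\geq2}\psi_{N\setminus C}\,\cJ_C(a_C),\qquad P_N=0 .
\end{equation}
By gauge invariance $\cM$ does not depend on $\eta$.

\section{The propagator}\label{pro}
Let $\Phi=(\varphi_{ij})$ and $Z=\mathrm{diag}(z_i)$, and let $\alpha$ be the $n\times2$
matrix with rows $a_i$. Then $Z\Phi-\Phi Z=\alpha J\alpha^T$. For a diagonal matrix
$D$ with nilpotent entries define
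\begin{equation}\label{YQ}
Y=(1-\Phi D)^{-1}\alpha,\qquad Q=\alpha^TDY=Q^T .
\end{equation}
We have $(1-\Phi D)ZY=Z\alpha+\alpha JQ$. Therefore, for a column $\gamma$ and any $p,q$,
\begin{equation}\label{key}
\gamma=\alpha p+Z\alpha q+\Phi D\gamma\quad\Longrightarrow\quad
\gamma=Y(p-JQq)+ZYq .
\end{equation}

We use this for two choices of $D$. The first one, for which we keep the notation
$D,Y,Q$, is $D=\mathrm{diag}(e_i(x))$. By (\ref{te}) and (\ref{key}),
$dt=Y(du-JQ\,dw)+ZY\,dw$. It follows that $Q=(\p_A\p_B\Theta)$ and
\begin{equation}\label{lax}
\p_ut_i=Y_i,\qquad Et_i=z_iY_i,\qquad\mbox{where}\quad E=\p_w-QJ\p_u
\end{equation}
and $Y_i$ are the rows of $Y$. Note that $L=\p_1\circ E_2-\p_2\circ E_1$. The
operators $E-z\p_u$ form the Lax pair of the heavenly equation, and their
coefficients give the recursion relations
\begin{equation}\label{ro}
\p_u\tilde U=EU,
\end{equation}
see \cite{dm}, and \cite{ser} for such relations in general. If (\ref{ro}) has a solution
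$\tilde U$, then $LU=0$.

The second choice depends on two points. Let $\Delta f=f(x)-f(x')$, let $\bar D$
be the diagonal matrix of the divided differences
\begin{equation}\label{dd}
\bar D_i=\ve_i\int_0^1e^{\theta t_i(x)+(1-\theta)t_i(x')}d\theta,\qquad
\bar D_i\,\Delta t_i=\Delta e_i,
\end{equation}
and let $\bar Y,\bar Q$ be the corresponding matrices (\ref{YQ}). Put
\[
\sigma(x,x')=[pq]+q\cdot\bar Qq,\qquad (p,q)=x-x' .
\]

\begin{prop}\label{wave}
The function $1/\sigma$ is annihilated by $L$ in both $x$ and $x'$ wherever $[pq]\neq0$.
\end{prop}
{\em Proof.} Since $\sigma$ is symmetric, we may fix $x'$. Put
$\hat p=p-J\bar Qq$ and $c=\bar Yq$. Then $\sigma=[\hat pq]$, and (\ref{key}) yields
\begin{equation}\label{dt}
\Delta t_i=\bar Y_i\cdot\hat p+z_ic_i .
\end{equation}
By (\ref{dd}) we have $d\bar D_i=d_i\,dt_i$, where $d_i\Delta t_i=e_i-\bar D_i$. The
resolvent identity gives $d\bar Q=\bar Y^T(d\bar D)\bar Y$ and
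$Q-\bar Q=Y^T(D-\bar D)\bar Y$.

Define a linear map $M$ by $M\xi=-J\xi+\sum_id_ic_i(\bar Y_i\cdot\xi)Y_i$. If $\xi$ does
not depend on $u$, then (\ref{lax}) shows that $\p_u[\hat p\xi]=M\xi$. In particular,
$\p_u\sigma=Mq$. Using (\ref{lax}) and then (\ref{dt}), we also find
\begin{align*}
E\sigma&=Jp+2\bar Qq-Qq+\sum_id_ic_i^2z_iY_i\\
&=J\hat p+\sum_id_ic_i(z_ic_i-\Delta t_i)Y_i=-M\hat p .
\end{align*}
Take a constant $\xi$ with $[q\xi]\neq0$ and apply $M$ to the identity
$[q\xi]\hat p=[\hat p\xi]q-\sigma\xi$. This gives
$[q\xi]E\sigma=\sigma\,\p_u[\hat p\xi]-[\hat p\xi]\,\p_u\sigma$. Hence (\ref{ro}) holds for
\[
U=\frac1\sigma,\qquad\tilde U=-\frac{[\hat p\xi]}{[q\xi]\,\sigma},
\]
and $LU=0$. $\Box$

To identify $1/\sigma$ with the sum of the Feynman diagrams we need an infrared estimate.
Below $\lesssim$ means an inequality up to a constant that depends on the momenta.

\begin{lem}\label{est}
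In the region (\ref{reg}) we have, for every $\pi$ and $T\geq1$,
\[
\int\prod_{r=1}^m\big(|\nu_r|+T^{-1}\big)^2e^{-TF}d^m\theta\lesssim T^{-m}(1+\log T).
\]
\end{lem}
{\em Proof.} For $m=1$ this is clear, as $\nu_1=0$. Let $m\geq2$, and consider the
part of the simplex where $y_j$ is the largest of the $y_r$. The coefficient of
$y_ry_{r'}$ in $F$ is positive for $r'-r\geq2$. So, with $y_{-1}=y_{m+1}=0$,
\[
F\gtrsim y_{j-1}y_{j+1}+\sum_{|r-j|\geq2}y_r .
\]
Since $\nu_r$ involves neither $y_{r-1}$ nor $y_r$, at least one of $\nu_j,\nu_{j+1}$ is
defined and is $O(\sqrt F)$ at each point. The integrand is therefore
$\lesssim(F+T^{-2})e^{-TF}\lesssim T^{-1}e^{-TF/2}$. By the displayed bound, the integral of
$e^{-TF/2}$ over the variables $y_r$, $r\neq j$, is $\lesssim T^{1-m}(1+\log T)$. $\Box$

Thus (\ref{W}) converges, and $G_S=\int_0^\infty\cK_S\,dT$ is holomorphic for $v$ in the
connected domain $\Omega=\{\mathrm{Re}\,[pq]>0\}$. In this domain $\cK\to0$ both as
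$T\to0$ and as $T\to\infty$, so $L$ annihilates $G$ in each argument.

\begin{prop}\label{feyn}
In the region (\ref{reg}) we have $G=1/\sigma$ for $v\in\Omega$.
\end{prop}
{\em Proof.} We compare the coefficients of $\ve_S$ by induction on $|S|$. For
$S=\emptyset$ both are $1/[pq]$, and for $S=\{i\}$ both are
$-(a_i\cdot q)^2[pq]^{-2}\int_0^1e^{k_i(x'+\theta v)}d\theta$.

Let $|S|\geq2$. The difference of the two coefficients has the form
$e^{k_S(x+x')/2}f(v)$. By Proposition~\ref{wave} and the induction hypothesis, it is
annihilated by $\Box$ in both $x$ and $x'$.

Use the coordinates $v=(X_0,X)$ of the rest frame of $k_S$. In them
$\Box=\nabla_X^2-\p_{X_0}^2$, $4[pq]=X^2-X_0^2$, all $k_i$ are real, and
$k_Sv=2\beta X_0$ with $\beta>0$. The two equations for $f$ become
\[
\p_{X_0}f=0,\qquad\nabla_X^2f=\beta^2f .
\]
The domain $\Omega$ contains all nonzero $v$ with imaginary $X_0$ and real $X$.
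Hence $f(0,X)=f(\mathrm{i},X)$ extends to a smooth solution of
$\nabla^2f=\beta^2f$ on all of $\mathbb{R}^3$. Its mean over a sphere of radius
$R$ is $\sinh(\beta R)/(\beta R)$ times its value at the center. So it suffices to show that
\begin{equation}\label{growth}
|f(0,X)|\lesssim e^{\beta|X|}|X|^{-2}\quad\mbox{for}\quad|X|\geq1 .
\end{equation}
Indeed, $f$ then vanishes for imaginary $X_0$ and real $X$, and thus on $\Omega$.

Consider the momenta $\ell=\sum_{i\in S}\vartheta_ik_i$ with $0\leq\vartheta_i\leq1$.
For $A\subset S$ the spatial parts of $k_A$ and $k_{S\setminus A}$ are opposite, and
their energies add up to $2\beta$. So these spatial parts have length at most $\beta$,
with equality only if both $A$ and $S\setminus A$ have one element. By convexity,
$|\ell v|\leq\beta'|X|$ for $X_0=0$, where $\beta'=\beta$ if $|S|=2$ and $\beta'<\beta$
if $|S|\geq3$.

By (\ref{theta}) and (\ref{dd}), the coefficient of $\ve_S$ in a product of entries of
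$\bar Q$ is an integral of $e^{k_Sx'+\ell v}$ over such $\ell$ against a finite measure.
Hence the contribution of $1/\sigma=\sum_j(-q\cdot\bar Qq)^j[pq]^{-j-1}$ to $f$ obeys
(\ref{growth}).

By Lemma~\ref{est}, each term of $G_S$ contributes $O(|X|^{2m}\max_\theta e^{\ell v})$.
This suffices when $|S|\geq3$, and also when $m=1$, since then $\ell v=0$. In the remaining case
$|S|=m=2$ we have
\[
|\nu_1|\lesssim y_2,\quad|\nu_2|\lesssim y_0,\quad F=4\beta^2y_0y_2,\quad
|\ell v|\leq\beta(1-y_0-y_2)|X| .
\]
Replace $y_0,y_2,T$ by $y_0/|X|,\,y_2/|X|,\,|X|^2T$. The contribution is then bounded by
a constant times $e^{\beta|X|}|X|^{-4}$ times
\[
\int_{\mathbb{R}_+^3}\Big(y_0+\frac1T\Big)^2\Big(y_2+\frac1T\Big)^2
e^{-\beta(y_0+y_2)-1/(4T)-4\beta^2Ty_0y_2}\,dy_0\,dy_2\,dT .
\]
This integral is finite, because $(y_0y_2)^je^{-4\beta^2Ty_0y_2}\lesssim T^{-j}$. Thus
(\ref{growth}) holds. $\Box$

\section{Amplitudes from the propagator}\label{am}
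Let $\tau\in\mathcal{T}(S)$ and $i,j\in S$, possibly equal. Denote by $\tau_{ij}$
the set of vertices on the path from $i$ to $j$, endpoints included. Each component
left after deleting these vertices was attached to exactly one vertex $l\in\tau_{ij}$.
Let $\mathcal{B}_l$ be the family of vertex sets of the components attached to $l$.

Given $\eta$, put $\kappa_l=[\eta a_l]$, $\kappa_B=[\eta a_B]$, and
\[
K_l=\kappa_l+\sum_{B\in\mathcal{B}_l}\kappa_B,\qquad
R_{l,d}=\sum_{B\in\mathcal{B}_l}\kappa_B^d .
\]
The currents will be expressed through the quartic polynomials
\begin{equation}\label{mu}
\begin{split}
\mu^\tau_{ij}={}&\frac5{16}\Big(\sum_{l\in\tau_{ij}}(K_l^2+2R_{l,2})\Big)^2\\
&-\frac18\sum_{l\in\tau_{ij}}\big(K_l^4+4K_l^2R_{l,2}+8K_lR_{l,3}+4R_{l,4}-2R_{l,2}^2\big).
\end{split}
\end{equation}

\begin{prop}\label{cur}
All Taylor coefficients of $W_S(p)$ are polynomials in the $a_i$ and $\varphi_{ij}$.
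If $[\eta a_S]=0$, then for any $\chi$ with $[\chi\eta]\neq0$
\begin{equation}\label{J}
\cJ_S(\eta)=\frac1{180}\sum_{\tau\in\mathcal{T}(S)}\varphi_\tau\sum_{i,j\in S}
\frac{[\chi a_i][\chi a_j]}{[\chi\eta]^2}\,\mu^\tau_{ij}.
\end{equation}
In this case $\sum_j\mu_{ij}^\tau\kappa_j=0$, so the term of each tree is independent of $\chi$.
\end{prop}
{\em Proof.} In Proposition~\ref{feyn} take $x'=0$ and $x=(p,\delta q)$ with
$\mathrm{Re}\,[pq]>0$, and let $\delta\downarrow0$. The terms of $G_S$ with $m\geq2$
tend to $W_S(p)$ by dominated convergence. Here we use Lemma~\ref{est} for $T\geq1$,
and the boundedness of $(\delta/T)^je^{-\delta[pq]/T}$ for $T\leq1$. In the term with
$m=1$ we replace $T$ by $\delta T$ before passing to the limit. The outcome is
\begin{equation}\label{Wf}
[pq]^2W_S(p)=\Theta_S(a_S\cdot q)^2\int_0^1e^{\theta a_S\cdot p}d\theta-q\cdot\bar Q_Sq ,
\end{equation}
where $\bar Q_S$ is the coefficient of $\ve_S$ in $\bar Q$ at $x=(p,0)$, $x'=0$.

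The $(i,j)$ entry of $\bar D+\bar D\Phi\bar D+\cdots$ is a sum over paths from $i$ to $j$.
Expanding the exponentials in (\ref{dd}) by means of (\ref{te}) attaches subtrees to the
vertices of the path. So the coefficient of $\ve_S$ in this entry is
$\sum_\tau\varphi_\tau\Gamma^\tau_{ij}$, where
\[
\Gamma^\tau_{ij}=\prod_{l\in\tau_{ij}}\int_0^1e^{\theta a_l\cdot p}
\prod_{B\in\mathcal{B}_l}\big(1-\theta+\theta e^{a_B\cdot p}\big)\,d\theta ,
\]
and $q\cdot\bar Q_Sq=\sum_\tau\varphi_\tau\sum_{i,j}(a_i\cdot q)(a_j\cdot q)\Gamma^\tau_{ij}$.
This proves the first claim. It also shows that (\ref{Wf}) continues to all momenta with distinct $z_i$.

Next, taking the coefficient of $\ve_S$ in
$\Delta e=(\bar D+\bar D\Phi\bar D+\cdots)\alpha p$ gives
\begin{equation}\label{row}
\sum_j\Gamma^\tau_{ij}\,(a_j\cdot p)=e^{a_S\cdot p}-1 .
\end{equation}
This holds for each tree separately, since it is derived from (\ref{te}) and (\ref{dd}) at $w=0$,
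where the $\varphi_{ij}=\varphi_{ji}$ may be treated as independent variables.

Now let $[\eta a_S]=0$, $p=sJ\eta$ and $q=J\chi$. Then $a_i\cdot p=s\kappa_i$,
$a_i\cdot q=[\chi a_i]$ and $[pq]^2=s^2[\chi\eta]^2$, and the first term on the right of
(\ref{Wf}) does not depend on $s$. As $\cJ_S(\eta)=-\p_s^2W_S|_{s=0}$, we get
(\ref{J}) with $15\,\p_s^4\Gamma^\tau_{ij}|_{s=0}$ in place of $\mu^\tau_{ij}$.

It remains to compute this derivative. The factor of $\Gamma^\tau_{ij}$ at $l$ is the moment
generating function of $\theta\kappa_l+\sum_B\iota_B\kappa_B$. Here $\theta$ is uniform
on $[0,1]$ and, given $\theta$, the $\iota_B\in\{0,1\}$ are independent with mean $\theta$.
Put $\varsigma=\theta(1-\theta)$ and omit the index $l$. The first four conditional
cumulants are
\[
\theta K,\qquad\varsigma R_2,\qquad\varsigma(1-2\theta)R_3,\qquad\varsigma(1-6\varsigma)R_4 .
\]
Averaging over $\theta$, we find the mean $K/2$, the variance $c_2=(K^2+2R_2)/12$
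and the fourth central moment
\[
\frac{K^4}{80}+\frac{K^2R_2}{20}-\frac{KR_3}{15}-\frac{R_4}{30}+\frac{R_2^2}{10}.
\]
So the fourth cumulant is $c_4=-(K^4+4K^2R_2+8KR_3+4R_4-2R_2^2)/120$. The means
add up to $[\eta a_S]/2=0$ along the path. Hence
$\p_s^4\Gamma^\tau_{ij}|_{s=0}=3(\sum_lc_2)^2+\sum_lc_4=\mu^\tau_{ij}/15$.
The last claim follows from (\ref{row}). $\Box$

For nonempty $A\subset N$ define
\[
h_A(z)=\sum_{\tau\in\mathcal{T}(A)}\varphi_\tau\prod_{i\in A}(z-z_i)^{\deg_\tau i-2},\qquad
z_A=\frac{[\eta b_0]+\sum_{i\in A}z_i[\eta a_i]}{[\eta a_A]},
\]
and let $\hat k_A=(a_A,z_Aa_A)$. The function $h_A$ is the half-soft function of
\cite{bdpr}, in the tree form of \cite{nsvw}. By the matrix-tree theorem, $h_A$ and
$\Theta_B(k_*)$ are determinants of the kind introduced in \cite{hod}. We can now state
our main result.

\begin{prop}\label{main}
For every $n\geq3$ the one-loop amplitude with the helicities $(0^-,1^+,\dots,n^+)$ is
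\begin{equation}\label{M}
\cM=\frac{\cJ_N(\eta)}{[\eta b_0]^2}+
\sum_{\substack{N=A\sqcup B\sqcup C\\ A\neq\emptyset,\ |C|\geq2}}
\frac{h_A(z_A)\,\Theta_B(\hat k_A)\,\cJ_C(a_C)}{(k_0+k_A)^2},
\end{equation}
where $\eta$ is generic and all currents are given by (\ref{mu}) and (\ref{J}).
\end{prop}
{\em Proof.} Proposition~\ref{cur} applies to all currents in (\ref{def}), since
$a_N=0$. If $|N\setminus S|\geq2$, momentum conservation does not constrain $k_0$ and
the $k_i$, $i\in S$. So it suffices to show that for generic momenta
\begin{equation}\label{psif}
\psi_S=\sum_{\emptyset\neq A\subset S}\frac{h_A(z_A)\,\Theta_{S\setminus A}(\hat k_A)}{P_A^2}.
\end{equation}

Iterating (\ref{psi}) writes $\psi_S$ as a sum over chains
$\emptyset\neq S_1\subsetneq\dots\subsetneq S_m=S$, with the denominators
$P_{S_1}^2\cdots P_{S_m}^2$. Replace $b_0$ by $b_0+\zeta\eta$, a shift of the type used in
\cite{ris}. The numerators do not change, and $P_A^2$ becomes $P_A^2+\zeta[a_A\eta]$.
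Thus $\psi_S$ vanishes at $\zeta=\infty$ and has a simple pole for each $A$. At this pole the
shifted $P_A$ equals $\hat k_A$.

Split the chains that contain $A$ at this set. By (\ref{lin}), their upper parts add
up to $\Theta_{S\setminus A}(\hat k_A)$. In their lower parts pass to complements in $A$
and use (\ref{lin}) with $k_*=-\hat k_A$. The partial fraction expansion at
$\zeta=0$ then gives (\ref{psif}) with $h_A(z_A)$ replaced by
\begin{equation}\label{low}
\sum_{\emptyset\neq B\subset A}\rho_B\,\Theta_{A\setminus B}(-\hat k_A).
\end{equation}

To evaluate this sum, let $z=z_A$, $g_i=z-z_i$ and $\xi=\sum_{i\in A}g_ia_i$. Note that
$[\eta\xi]=[\eta b_0]$. For $\delta\in\mathbb{C}^2$ take $a_*=\delta-a_A$ and $z_*=z$.
Then (\ref{lin}) reads
\begin{equation}\label{aux}
[\xi\delta]\,\Theta_A(k_*)=\sum_{\emptyset\neq B\subset A}\Theta_B\,[a_B\delta]^2\,
\Theta_{A\setminus B}(k_*).
\end{equation}
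By the matrix-tree theorem, $\Theta_A(k_*)=\det(\Lambda+\mathrm{diag}([a_i\delta]/g_i))$,
where, for $i\neq j$ in $A$,
\[
\Lambda_{ij}=-\varphi_{ij},\qquad\Lambda_{ii}=\sum_{l\in A}\varphi_{il}-[a_ia_A]/g_i .
\]
Since $\varphi_{ij}(g_i-g_j)=[ij]$, we have $\sum_j\Lambda_{ij}g_j=0$. So
$(g_i\Lambda_{ij}g_j)$ is the Laplacian matrix for the edge weights $\varphi_{ij}g_ig_j$.
Applying the same theorem again, we see that the cofactors of $\Lambda$ are $h_A(z)g_ig_j$. Hence
\[
\Theta_A(k_*)=h_A(z)[\xi\delta]+O(|\delta|^2).
\]
Equate the terms of (\ref{aux}) that are quadratic in $\delta$, and evaluate them at
$\delta=\eta$. This shows that (\ref{low}) equals $h_A(z_A)$. $\Box$

A different formula for the tree-level current with one negative helicity is given in \cite{hk}.

The shift used in \cite{dep,adp} is
$\tilde\lambda_0\to\tilde\lambda_0-\zeta\tilde\lambda_1$,
$\lambda_1\to\lambda_1+\zeta\lambda_0$. In our variables it reads
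\begin{equation}\label{shift}
b_0\to b_0-\zeta a_1,\qquad z_1\to z_1+\zeta .
\end{equation}

\begin{prop}\label{cor}
For every $n\geq3$ and otherwise generic momenta,
\begin{enumerate}
\item[i)] $\cM=O(\zeta^{-2})$ as $\zeta\to\infty$ under the shift (\ref{shift});
\item[ii)] as $\la ij\ra\to0$,
\[
\cM=\frac{[ij]^4}{180\la ij\ra^2}\,h_{N\setminus\{i,j\}}(z_i)+O(\la ij\ra^{-1}).
\]
\end{enumerate}
\end{prop}
{\em Proof.} i) We use (\ref{def}) with $\eta=a_1$. Then $\kappa_1=0$, $\psi_{\{1\}}=0$ and
$\varphi_{1l}=-\kappa_l/\zeta+O(\zeta^{-2})$. For nonempty $S\subsetneq N\setminus\{1\}$
we obtain from (\ref{theta}) and (\ref{psi})
\[
\psi_S=\frac{\rho_S}{\zeta\kappa_S}+O(\zeta^{-2}),\qquad
\rho_{S\cup\{1\}}=-\frac{\kappa_S\rho_S}{\zeta}+O(\zeta^{-2}).
\]
If $1\in C\subsetneq N$, then both $\psi_{N\setminus C}$ and $\cJ_C(a_C)$ are
$O(\zeta^{-1})$, so these terms of (\ref{def}) are $O(\zeta^{-2})$.

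In the equation (\ref{psi}) for $S\cup\{1\}$ the factor $P^2_{S\cup\{1\}}$ does not depend on $\zeta$. On the
right, the leading parts of $\rho_{S\cup\{1\}}$ and of the term $\kappa_S^2\psi_S$ with
$R=S$ cancel. The other terms with $1\notin R$ are $O(\zeta^{-2})$. By induction
$\psi_{S\cup\{1\}}=O(\zeta^{-2})$, which settles the terms with $1\notin C$.

In $\cJ_N(a_1)$ only the trees in which $1$ is a leaf contribute at order $\zeta^{-1}$.
Let $\tau$ be obtained from $\tau'\in\mathcal{T}(N\setminus\{1\})$ by joining $1$ to $l$.
As $\kappa_1=0$, we have $\mu^\tau_{ij}=\mu^{\tau'}_{ij}$ and
$\mu^\tau_{i1}=\mu^{\tau'}_{il}$ for $i,j\neq1$, while $\mu^\tau_{11}=0$. The sum over
$l$ with the weights $\kappa_l$ vanishes, since $\sum_l\kappa_l=0$ and
$\sum_l\mu^{\tau'}_{il}\kappa_l=0$.

ii) Each term of (\ref{def}), with $\psi$ expanded in chains, contains
$\varphi_{ij}$ at most once. Its denominators are
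$P_{N\setminus C'}^2=\sum_{l\in C'}z_l[a_{C'}a_l]$ for distinct sets $C\subset C'\subsetneq N$. Such a
denominator is divisible by $\la ij\ra$ only if $C'=\{i,j\}$. So the double pole comes from
$C=\{i,j\}$ alone. By (\ref{psif}), the singular part of $\psi_{N\setminus C}$ is
$h_{N\setminus C}(z_i)/s_{ij}$, and $\cJ_C(a_C)$ is given by (\ref{J2}) below. $\Box$

\section{Examples}\label{ex}
\subsection*{Example 1}
For $S=\{1,2\}$ and $\eta=a_S$ all four polynomials $\mu_{ij}^\tau$ equal $[12]^4$. Hence
\begin{equation}\label{J2}
\cJ_{\{1,2\}}(a_1+a_2)=\frac{[12]^5}{180\la12\ra},
\end{equation}
which is the known one-loop three-graviton vertex, cf.\ \cite{bmst,dep}.

A tree on three vertices is a path with ends $i,j$ and middle vertex $l$. For
$[\eta a_S]=0$ we find $\mu^\tau_{ii}=\kappa_i^4$ and
$2\mu^\tau_{ij}=\kappa_i^4+\kappa_j^4+\kappa_l^4$. Taking $\chi=a_l$ in this tree gives
\begin{equation}\label{J3}
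\cJ_{\{1,2,3\}}(\eta)=\sum_{l=1}^3\frac{\varphi_{il}\varphi_{lj}}{180\,\kappa_l^2}
\Big(([li]+[lj])([li]\kappa_i^4+[lj]\kappa_j^4)+[li][lj]\kappa_l^4\Big).
\end{equation}

\subsection*{Example 2}
Let $n=3$. Momentum conservation gives $[12]=[23]=[31]=c$. Put $d_1=\la23\ra$,
$d_2=\la31\ra$ and $d_3=\la12\ra$. By (\ref{M}), (\ref{J2}) and (\ref{J3}),
\[
\cM=\frac{c^4}{180[\eta b_0]^2}\sum_{l=1}^3\kappa_l^2\Big(\frac1{d_l^2}-\frac1{d_id_j}\Big),
\qquad\{i,j,l\}=N .
\]
We have $d_id_j-d_l^2=-(d_1^2+d_2^2+d_3^2)/2$ and
$\sum_l\kappa_l^2/d_l=-[\eta b_0]^2/(d_1d_2d_3)$. So $\eta$ drops out, and
\begin{align*}
\cM&=\frac{c^4(d_1^2+d_2^2+d_3^2)}{360(d_1d_2d_3)^2}\\
&=\Big(\frac{s_{01}s_{12}}{s_{13}}\,\frac{[13]^2}{[b_0a_1]\la12\ra\la23\ra[a_3b_0]}\Big)^2
\frac{s_{12}^2+s_{23}^2+s_{13}^2}{360}.
\end{align*}
This is the four-point amplitude of \cite{bds,dn}.

\subsection*{Example 3}
Let $n=4$, $(z_1,\dots,z_4)=(0,1,-1,2)$ and
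\[
a_1=(1,0),\quad a_2=(0,1),\quad a_3=(1,2),\quad a_4=(-2,-3),\quad b_0=(5,7).
\]
For $\eta=a_1$ the currents with four, three and two legs contribute to
$180[\eta b_0]^2\cM$ the numbers $350/3$, $-20581/15$ and $101323/180$, respectively. Thus
\[
\cM=-\frac{17807}{226800}.
\]
The five-point formula of \cite{dep}, evaluated on the same brackets, gives the same value
once its prefactor $\varkappa^5$ is written as $32(\varkappa/2)^5$.

\section{Concluding remarks}\label{co}
Formula (\ref{M}) gives the single-minus one-loop graviton amplitude at any multiplicity
as a finite sum of explicit rational functions. The intermediate identity (\ref{Wf})
contains more than was needed for it, as it evaluates the loops (\ref{W}) with any number
of derivatives $\p_u$ at the off-shell vertex.

The individual terms of (\ref{M}) have spurious poles that depend on $\eta$, and the sum
(\ref{J}) runs over $|S|^{|S|-2}$ trees. It would be useful to know whether this sum
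can be compressed into a few determinants, as the other two factors in (\ref{M}) can.
Our argument is strictly four-dimensional and says nothing about higher orders in the
parameter of dimensional regularization. Finally, the proof of Proposition~\ref{wave}
uses only the commutation relation for $Z$ and $\Phi$ and the fact that $e_i$ is a function of
$t_i$, so one may ask for its analog in the presence of a self-dual gauge field or a
cosmological constant.

\end{document}
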